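\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage{enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theoremalph}{Theorem}
\renewcommand{\thetheoremalph}{\Alph{theoremalph}}
\newtheorem{corollaryalph}[theoremalph]{Corollary}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Claim}{Claim}

\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{SRB measures for mostly expanding dominated splittings via a covering argument}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Burguet and Yang: if an attractor of a $\mathcal C^1$ diffeomorphism has a dominated splitting $E\oplus F$ with $F$ mostly expanding, then it carries an ergodic measure whose exponents along $F$ are positive and whose entropy is at least their sum. The proof combines one volume estimate with the Shannon--McMillan--Breiman theorem. It also finds such measures among the ergodic components of an empirical measure of almost every expanding point.
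\end{abstract}

\section{Introduction}

Sinai, Ruelle and Bowen showed that the statistics of Lebesgue typical orbits near a uniformly hyperbolic attractor are governed by distinguished invariant measures \cite{Sin72,BoR75,Rue76}. This paper concerns the existence of such measures when uniform hyperbolicity is weakened to domination, and expansion is only required on average.

Throughout, $f$ is a $\mathcal C^1$ diffeomorphism of a closed Riemannian manifold $M$, and $\Lambda=\bigcap_{n\in\NN}f^nU$ is an \emph{attractor}: $U$ is open and $f(\overline U)\subset U$. We write $m(A)=\|A^{-1}\|^{-1}$ for the co-norm of a linear isomorphism. A continuous invariant splitting $T_\Lambda M=E\oplus F$ is \emph{dominated} if, for some $C>0$ and $\lambda\in(0,1)$,
$$\|Df^n|_{E(x)}\|\le C\lambda^n\, m(Df^n|_{F(x)})\qquad\text{for all }x\in\Lambda,\ n\in\NN.$$
We put $k=\dim F$. The Lyapunov exponents of an ergodic measure $\nu$ on $\Lambda$, counted with multiplicity, are denoted by $\lambda_1(\nu)\ge\lambda_2(\nu)\ge\cdots$. By domination, the first $k$ of them are the exponents along $F$, and their sum is $\int\log\Jac(Df|_F)\,d\nu$.

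Ruelle's inequality \cite{Rue78} bounds $h_\nu(f)$ by the sum of the positive exponents. We call $\nu$ an \emph{SRB measure} if this sum is nonzero and equal to $h_\nu(f)$. In class $\mathcal C^{1+\alpha}$ this amounts to absolute continuity along unstable manifolds \cite{LeY85,Bro22}.

Expansion along $F$ at a point $x\in U$ is measured by
\begin{align*}
\overline m_F(x,f)&=\limsup_{n\to\infty}\frac1n\sum_{i=0}^{n-1}\log m\left(Df|_{F(f^ix)}\right),\\
\chi^F_{\min}(x)&=\lim_{p\to\infty}\frac1p\limsup_{n\to\infty}\frac1n\sum_{i=0}^{n-1}\log m\left(Df^p|_{F(f^ix)}\right).
\end{align*}
Here $F$ is extended continuously near $\Lambda$. The extension does not matter, since orbits in $U$ converge to $\Lambda$. We denote by $pw(x)$ the set of weak-$*$ limit points of $\frac1n\sum_{i<n}\delta_{f^ix}$. These \emph{empirical measures} are invariant and supported on $\Lambda$.

For $f$ of class $\mathcal C^{1+\alpha}$ and $E$ uniformly contracted, Alves, Dias, Luzzatto and Pinheiro \cite{ADLP} obtained SRB measures when $\overline m_F>0$ on a set of positive volume. This extended the theorem of Alves, Bonatti and Viana \cite{ABV00}, which has a lower limit in place of the upper limit. Burguet and Yang then proved the first assertion of the following theorem \cite[Theorem A]{BY}, in class $\mathcal C^1$ and with no assumption on $E$. The second assertion is a refinement given by our proof.

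\begin{theoremalph}\label{Thm:A}
Let $\Lambda=\bigcap_{n\in\NN}f^nU$ be an attractor of a $\mathcal C^1$ diffeomorphism $f$, with a dominated splitting $T_\Lambda M=E\oplus F$, and let $a\ge0$. If $\{x\in U:\chi^F_{\min}(x)>a\}$ has positive Lebesgue measure, then $\Lambda$ supports an ergodic measure $\nu$ with
\begin{equation}\label{e.goal}
\lambda_{k}(\nu)>a\qquad\text{and}\qquad h_\nu(f)\ge\int\log\Jac(Df|_F)\,d\nu .
\end{equation}
More precisely, Lebesgue almost every $x\in U$ with $\chi^F_{\min}(x)>a$ has an empirical measure $\mu\in pw(x)$ such that a positive proportion of the ergodic components of $\mu$ satisfy \eqref{e.goal}.
\end{theoremalph}

As in \cite{BY}, SRB measures follow at once. Let $\underline a\ge-\infty$ be the supremum of $\lambda_k(\nu)$ over the ergodic measures $\nu$ on $\Lambda$ which satisfy the entropy inequality in \eqref{e.goal} and have more than $k$ positive exponents.

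\begin{corollaryalph}[\cite{BY}]\label{Cor:B}
In the same setting, if $\chi^F_{\min}>\max(\underline a,0)$ on a subset of $U$ of positive Lebesgue measure, then $\Lambda$ supports an ergodic SRB measure $\nu$ with $\lambda_k(\nu)>\max(\underline a,0)$.
\end{corollaryalph}

Indeed, the measure given by Theorem~\ref{Thm:A} for $a=\max(\underline a,0)$ has exactly $k$ positive exponents, so Ruelle's inequality turns the entropy bound into an equality. We do not revisit the results of \cite{BY} on basins, finiteness and local diffeomorphisms.

\medskip

The entropy inequality alone is known for all empirical measures of Lebesgue typical points, by work of Catsigeras, Cerminara and Enrich \cite{CCE15} and of Crovisier, Yang and Zhang \cite{CYZ20}. The difficulty in Theorem~\ref{Thm:A} is to get both halves of \eqref{e.goal} for the \emph{same} ergodic component, since the entropy might come from components along which $F$ is not expanded.

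Burguet and Yang overcome this by building a new measure with the machinery of \cite{Bur21}. They select F\o lner sets of times, common to a set of points of subexponential volume, and prove a Gibbs property along these sets. They then import from \cite{Bur21} lower bounds for the entropy and the exponents of the limit measure. Related schemes are used by Burguet \cite{Bur24} to obtain pointwise statements for one-dimensional center bundles, and by Bai, Lin and Tian \cite{BLT26} to relax the domination under further assumptions on $E$.

Our proof needs none of these steps. We take an ordinary empirical measure of a single orbit, and show that its components of too small entropy are not seen at Pliss times. All the geometry is proved below. From ergodic theory we use only the ergodic decomposition and the theorems of Birkhoff and Shannon--McMillan--Breiman.

Several ingredients are borrowed. The use of Pliss times \cite{Pli72} to get disks of definite size comes from \cite{ABV00}. Volume bounds for Bowen balls go back to \cite{BoR75,Man81}, and they are used to control empirical measures in \cite{CCE15,CYZ20}. Turning an entropy bound into a cover by Bowen balls is an idea of Katok \cite{Kat80}. Buzzi, Crovisier and Sarig \cite{BCS23} obtain SRB measures on surfaces by a counting argument in a similar spirit. The closest precedent is \cite{BY} itself: our induction over Pliss times is a lighter relative of its Proposition 2.7, and the measure $\eta$ below is a one-orbit version of a measure from its Section 3.2.

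\section{Construction of the ergodic measure}

After changing the metric and passing to an iterate (see the appendix), we may assume that $M$ is a submanifold of some $\RR^q$ with the induced metric, and that
\begin{equation}\label{e.dom}
\|Df|_{E(x)}\|\le\tfrac12\, m(Df|_{F(x)})\qquad\text{for all }x\in\Lambda.
\end{equation}
Let $\phi,\psi$ be continuous functions on $M$ which agree on $\Lambda$ with $\log m(Df|_F)$ and $\log\Jac(Df|_F)$, respectively. Write $S_n\phi=\sum_{i<n}\phi\circ f^i$, so that $\overline m_F(x,f)=\limsup_n\frac1nS_n\phi(x)$. In this setting Theorem~\ref{Thm:A} takes the following form.

\begin{Theorem}\label{Thm:reduced}
Let $b>0$. Lebesgue almost every $x\in U$ with $\overline m_F(x,f)>b$ has an empirical measure $\mu\in pw(x)$ such that a positive proportion of its ergodic components $\nu$ satisfy $\int\phi\,d\nu\ge b$ and $h_\nu(f)\ge\int\psi\,d\nu$.
\end{Theorem}

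The proof rests on two observations.
\begin{itemize}
\item Components with $h_\nu(f)<\int\psi\,d\nu$ are mostly covered by Bowen balls of a large length $L$, whose total volume along $F$ is exponentially small in $L$.
\item At a Pliss time an iterated disk recovers a definite size. Each visit to these balls at a Pliss time therefore costs a factor exponentially small in $L$, whatever the orbit does between two visits. Hence typical orbits make few such visits.
\end{itemize}

We fix $b>0$. Distances are those of $\RR^q$. For $X\subset M$ we set
$$d_n(x,y)=\max_{0\le j\le n}|f^jx-f^jy|,\qquad B_n(X,r)=\{y\in M: d_n(y,X)<r\},$$
and we write $B_n(x,r)$ when $X=\{x\}$. In proving Theorem~\ref{Thm:reduced} we may replace $U$ by any $f^nU$, so $U$ may be taken as close to $\Lambda$ as we wish.

\subsection{Disks with chords in a cone around $F$}

Extend the splitting $E\oplus F$ continuously to $\overline U$. Let $\Pi_x$ be the projection of $\RR^q$ onto $F(x)$ parallel to $E(x)\oplus(T_xM)^\perp$, and let $K=\sup_{\overline U}\|\Pi_x\|$. Fix $\theta\in(0,1/4]$ with $\frac{1-\theta/2}{1+\theta}>e^{-b}$, and consider the cones
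$$\cC(x)=\{v\in\RR^q:\ |v-\Pi_xv|\le\theta|\Pi_xv|\}.$$

\begin{Lemma}\label{Lem:chord}
After shrinking $U$, there is $\rho>0$ such that for all $x,y\in\overline U$ with $|y-x|\le\rho$:
\begin{enumerate}[(i)]
\item if $y-x\in\cC(x)$, then $fy-fx\in\cC(fx)$ and $|fy-fx|\ge e^{\phi(x)-b}|y-x|$;
\item $|\Pi_yv|\ge|v|/2$ for every $v\in\cC(x)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $\hat f$ be the nearest-point projection onto $M$ followed by $f$. It is a $\mathcal C^1$ map near $M$, and $D\hat f(x)$ vanishes on $(T_xM)^\perp$. Let $x\in\Lambda$, let $v\in\cC(x)$ be a unit vector and let $w=D\hat f(x)v$. By \eqref{e.dom},
$$|w-\Pi_{fx}w|\le\tfrac\theta2|\Pi_{fx}w|\qquad\text{and}\qquad|w|\ge\tfrac{1-\theta/2}{1+\theta}\,e^{\phi(x)}>e^{\phi(x)-b}.$$
So $w$ satisfies the two conditions in (i) with strict inequalities. By compactness this persists when $x$ is near $\Lambda$ and $w$ is slightly perturbed. Since $fy-fx=D\hat f(x)(y-x)+o(|y-x|)$ uniformly, (i) follows. For (ii), note that $|\Pi_xv|\ge\frac45|v|$ on $\cC(x)$, and take $\rho$ so small that $\|\Pi_y-\Pi_x\|\le\frac14$.
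\end{proof}

A compact smooth $k$-dimensional disk $D\subset U$ is called \emph{flat} if $y-x\in\cC(x)$ for all $x,y\in D$. For such a disk, Lemma~\ref{Lem:chord}(i) gives by induction
\begin{equation}\label{e.chord}
x,y\in D,\quad d_n(x,y)\le\rho\quad\Longrightarrow\quad f^jy-f^jx\in\cC(f^jx)\ \text{ for }0\le j\le n.
\end{equation}
Letting $y\to x$, we see that the tangent spaces of $f^nD$ lie in the cones.

Take a chart at a point $x_0\in U$ in which $F(x_0)$ is horizontal. The horizontal disks of a small product box around $x_0$ are then flat. Let $W$ be the concentric open box of half the size. Countably many such $W$ cover $U$, so it is enough to prove Theorem~\ref{Thm:reduced} for almost every $x\in W$. \emph{From now on $W$ is fixed and $D$ is any horizontal disk of the larger box.} We decrease $\rho$ so that $W$ is at distance at least $\rho$ from every $\partial D$. All constants below are independent of $D$.

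For a Borel set $X\subset M$, let $\vol_n(X)$ be the $k$-dimensional volume (that is, the Hausdorff measure) of $f^n(X\cap D)$. Thus $\vol_0,\vol_1,\dots$ are equivalent measures carried by $D$.

\begin{Lemma}\label{Lem:upper}
There is $C$ such that $\vol_n(X)\le C$ for every $n$ and every Borel set $X$ of $d_n$-diameter at most $\rho$.
\end{Lemma}

\begin{proof}
Fix $u_0$ in $X'=f^n(X\cap D)$. By \eqref{e.chord} and Lemma~\ref{Lem:chord}(ii), we have $|\Pi_{u_0}(u'-u)|\ge|u'-u|/2$ for all $u,u'\in X'$. So $X'$ is the image, under a $2$-Lipschitz map, of a subset of $F(u_0)$ of diameter at most $K\rho$.
\end{proof}

\begin{Lemma}\label{Lem:distortion}
For every $\eps>0$ there are $\delta\in(0,\rho/4]$ and $C>1$ such that, for all $s,n\ge0$, $z\in M$ and $w\in D$ with $f^sw\in B_n(z,2\delta)$,
$$C^{-1}e^{S_n\psi(z)-\eps n}\le\frac{d\vol_{s+n}}{d\vol_s}(w)\le Ce^{S_n\psi(z)+\eps n}.$$
\end{Lemma}

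\begin{proof}
The density is $\prod_{s\le j<s+n}\Jac(Df|_{V_j})$, where $V_j=T_{f^jw}f^jD$. Let $(u,V)$ be a limit of pairs $(f^jw,V_j)$ as $j\to\infty$, with $w$ and $D$ allowed to vary. Then $u\in\Lambda$ and $Df^{-i}V\subset\cC(f^{-i}u)$ for all $i\ge0$, so $V=F(u)$ by \eqref{e.dom}. Hence there is $j_0$, independent of $w$ and $D$, such that
$$\left|\log\Jac(Df|_{V_j})-\psi(f^jw)\right|\le\eps/2\qquad\text{for }j\ge j_0.$$
Choose $\delta$ so that $\psi$ varies by at most $\eps/2$ between $2\delta$-close points. The factors with $j<j_0$ are absorbed in $C$.
\end{proof}

\subsection{Pliss times}

The set of \emph{Pliss times} of $x$ is
$$P(x)=\{n\ge0:\ S_{n-j}\phi(f^jx)\ge(n-j)b\ \text{ for all }0\le j\le n\}.$$
The upper density of $T\subset\NN$ is $\overline d(T)=\limsup_n\frac1n\#(T\cap[0,n))$.

\begin{Lemma}[Pliss]\label{Lem:Pliss}
If $\overline m_F(x,f)>b$, then $\overline d(P(x))>0$.
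\end{Lemma}

\begin{proof}
Put $u_n=S_n\phi(x)-nb$. Then $n\in P(x)$ exactly when $u_n=\max_{j\le n}u_j$. This maximum increases only at Pliss times, and each time by at most $\|\phi-b\|_\infty$. Hence $u_n\le\|\phi-b\|_\infty\,\#(P(x)\cap[1,n])$, while $\limsup_n u_n/n>0$.
\end{proof}

At Pliss times, Lemma~\ref{Lem:upper} has a converse.

\begin{Lemma}\label{Lem:lower}
For every $r\in(0,\rho]$ there is $c>0$ such that $\vol_n(B_n(x,r))\ge c$ for all $x\in D\cap W$ and $n\in P(x)$.
\end{Lemma}

\begin{proof}
The set $V=D\cap B_n(x,r)$ is open in $D$ and does not meet $\partial D$. Define $g:D\to F(f^nx)$ by $g(y)=\Pi_{f^nx}(f^ny-f^nx)$. By Lemma~\ref{Lem:chord}(ii), $g$ is a local diffeomorphism on $V$, so $g(V)$ is open. For $y\in\overline V$ and $0\le j\le n$, \eqref{e.chord} and Lemma~\ref{Lem:chord} give
$$2|g(y)|\ge|f^ny-f^nx|\ge e^{S_{n-j}\phi(f^jx)-(n-j)b}\,|f^jy-f^jx|\ge|f^jy-f^jx|.$$
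Thus $|g(y)|\ge d_n(x,y)/2$, and so $g(\overline V\setminus V)$ misses the open ball $B\subset F(f^nx)$ of radius $r/2$ around $0$. It follows that $g(V)\cap B=g(\overline V)\cap B$ is open and closed in $B$. It contains $0$, so $g(V)\supset B$. Since $\Pi_{f^nx}$ is $K$-Lipschitz, $\vol_n(V)$ is at least $K^{-k}$ times the volume of $B$.
\end{proof}

\subsection{Rare visits at Pliss times}

We now prove the main estimate.

\begin{Proposition}\label{Pro:rare}
For every integer $N\ge1$ there are $\delta>0$ and $L_0\ge1$ with the following property. Let $L\ge L_0$, and let $Z\subset M$ be a finite set with
\begin{equation}\label{e.cheap}
\sum_{z\in Z}e^{-S_L\psi(z)}\le e^{-L/N}.
\end{equation}
Then, for Lebesgue almost every $x\in W$, the set
$$T(x)=\{t\in P(x):\ f^tx\in B_L(Z,\delta)\}$$
has upper density at most $1/N$.
\end{Proposition}

\begin{proof}
Put $\eps=1/(4N^2)$ and take $\delta$ from Lemma~\ref{Lem:distortion}. The letter $C$ stands for constants which may depend on $N$, but not on $L$, $Z$, $D$ or the times involved. The set $\{x\in W:\overline d(T(x))>1/N\}$ is Borel. By Fubini's theorem it is enough to show that it is $\vol_0$-null on each disk $D$.

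\begin{Claim}\label{Cl:packing}
Let $0\le s\le t$, and let $X\subset D\cap W$ be a nonempty Borel set all of whose points have $t$ as a Pliss time. Then
$$\vol_s(X)\le Ce^{2\eps(t-s)}\,\vol_s\big(B_t(X,\delta)\big)\,\sup_{y\in X}\vol_t\big(X\cap B_t(y,\delta)\big).$$
\end{Claim}

\begin{proof}[Proof of Claim~\ref{Cl:packing}]
Let $Y$ be a maximal subset of $X$ whose points are at mutual $d_t$-distance at least $\delta$. For $y\in Y$, the balls $B_t(y,\delta)$ cover $X$, while the balls $B_t(y,\delta/2)$ are disjoint and lie in $B_t(X,\delta)$. Lemma~\ref{Lem:distortion}, with $z=f^sy$ and $n=t-s$, gives
$$\frac{\vol_s(X\cap B_t(y,\delta))}{\vol_s(B_t(y,\delta/2))}\le Ce^{2\eps(t-s)}\,\frac{\vol_t(X\cap B_t(y,\delta))}{\vol_t(B_t(y,\delta/2))}.$$
The last denominator is bounded below by Lemma~\ref{Lem:lower}. Multiply by $\vol_s(B_t(y,\delta/2))$ and sum over $y\in Y$.
\end{proof}

\begin{Claim}\label{Cl:product}
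There is $C_1$, depending only on $N$, such that the following holds with $\kappa=C_1e^{(\eps-1/N)L}$. If $0\le t_0<\dots<t_\ell$ and $t_{i+1}-t_i\ge L$ for all $i$, then the set $A=\{x\in D\cap W:\ t_0,\dots,t_\ell\in T(x)\}$ satisfies
$$\vol_0(A)\le C\vol_0(D)\,e^{2\eps t_\ell}\,\kappa^\ell.$$
\end{Claim}

\begin{proof}[Proof of Claim~\ref{Cl:product}]
Assume $A\neq\emptyset$ and put
$$\alpha_i=\sup_{x\in A}\vol_{t_i}\big(A\cap B_{t_i}(x,\delta)\big).$$
Lemma~\ref{Lem:upper} gives $\alpha_\ell\le C$. Claim~\ref{Cl:packing}, with $X=A$, $s=0$ and $t=t_0$, gives $\vol_0(A)\le Ce^{2\eps t_0}\vol_0(D)\,\alpha_0$. It remains to prove that
\begin{equation}\label{e.step}
\alpha_i\le\kappa\,e^{2\eps(t_{i+1}-t_i)}\,\alpha_{i+1}\qquad\text{for }0\le i<\ell.
\end{equation}
Write $s=t_i$ and $t=t_{i+1}$. Fix $x\in A$ and let $X=A\cap B_s(x,\delta)$. Since $f^sX\subset B_L(Z,\delta)$ and $t\ge s+L$, the triangle inequality shows that $B_t(X,\delta)$ is covered by the sets
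$$X_z=B_s(x,2\delta)\cap f^{-s}B_L(z,2\delta),\qquad z\in Z.$$
Each $X_z$ has $d_{s+L}$-diameter at most $4\delta\le\rho$. So $\vol_{s+L}(X_z)\le C$ by Lemma~\ref{Lem:upper}, and then $\vol_s(X_z)\le Ce^{\eps L-S_L\psi(z)}$ by Lemma~\ref{Lem:distortion}. Summing over $z$ and using \eqref{e.cheap}, we get
$$\vol_s\big(B_t(X,\delta)\big)\le Ce^{(\eps-1/N)L}.$$
Now apply Claim~\ref{Cl:packing} to $X$. The supremum there is at most $\alpha_{i+1}$, and \eqref{e.step} follows.
\end{proof}

Let $G_\ell$ be the set of $x\in D\cap W$ such that $T(x)$ has more than $\ell L$ elements in $[0,(\ell+1)NL)$. If $\#(T(x)\cap[0,n))>n/N$, then $x\in G_\ell$ for $\ell=\lfloor n/(NL)\rfloor$. So a point of $D\cap W$ with $\overline d(T(x))>1/N$ belongs to infinitely many $G_\ell$.

For $x\in G_\ell$, keeping every $L$-th element of $T(x)$ yields times $t_0<\dots<t_\ell<(\ell+1)NL$ as in Claim~\ref{Cl:product}. The number of such sequences is at most $\binom{(\ell+1)NL}{\ell+1}\le(eNL)^{\ell+1}$. Therefore
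$$\vol_0(G_\ell)\le C\vol_0(D)\,\kappa^{-1}\left(eNL\,e^{2\eps NL}\kappa\right)^{\ell+1}.$$
By the choice of $\eps$, the quantity in parentheses is at most $C_1eNL\,e^{-L/(4N)}$. Choose $L_0$ so that this is less than $1$ for all $L\ge L_0$. Then $\sum_\ell\vol_0(G_\ell)<\infty$, and the Borel--Cantelli lemma finishes the proof.
\end{proof}

\subsection{Ergodic components of the limit empirical measure}

Let $\mu$ be an invariant probability measure with ergodic decomposition $\mu=\int\mu_y\,d\mu(y)$. Let $\cA$ be a finite Borel partition of $M$, and let $\cA^L(y)$ be the atom of $\cA^L=\bigvee_{j=0}^Lf^{-j}\cA$ containing $y$. The Shannon--McMillan--Breiman theorem gives\footnote{The theorem is often stated as follows \cite[Chapter 9]{VO16}: the limit $h(y)$ in \eqref{e.SMB} exists almost everywhere, is invariant, and has integral $h_\mu(f,\cA)$. Apply this to the normalized restriction $\mu'$ of $\mu$ to an invariant set $Y$ of positive measure. Since $\mu\ge\mu(Y)\mu'$, we get $\int h\,d\mu'\le h_{\mu'}(f)=\int h_{\mu_y}(f)\,d\mu'$, the equality being the ergodic decomposition of entropy. As $Y$ is arbitrary, \eqref{e.SMB} follows.}
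\begin{equation}\label{e.SMB}
\lim_{L\to\infty}-\frac1L\log\mu\big(\cA^L(y)\big)\le h_{\mu_y}(f)\qquad\text{for $\mu$-almost every }y.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{Thm:reduced}]
Fix a countable dense set $Q\subset M$. There are only countably many triples $(N,L,Z)$ as in Proposition~\ref{Pro:rare} with $Z\subset Q$. So almost every $x\in W$ satisfies the conclusion of the proposition for all of them. Take such a point with $\overline m_F(x,f)>b$. By Lemma~\ref{Lem:Pliss} there is a subsequence along which
$$\frac1n\sum_{t<n}\delta_{f^tx}\longrightarrow\mu\qquad\text{and}\qquad\eta_n:=\frac1n\sum_{t<n,\ t\in P(x)}\delta_{f^tx}\longrightarrow\eta\neq0.$$
Clearly $\eta\le\mu$. It is therefore enough to show that $\nu=\mu_y$ satisfies the two required inequalities for $\eta$-almost every $y$.

\smallskip
\emph{The exponent.} For $j\ge1$, the closed set $\{y:S_j\phi(f^{-j}y)\ge jb\}$ contains $f^tx$ for every Pliss time $t\ge j$. Hence it has full $\eta$-measure. Birkhoff's theorem for $f^{-1}$ then gives $\int\phi\,d\mu_y\ge b$ for $\eta$-almost every $y$.

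\smallskip
\emph{The entropy.} Suppose that $h_{\mu_y}(f)<\int\psi\,d\mu_y$ on a set of positive $\eta$-measure. Then, for some integer $N$,
$$\eta\left\{y:\ h_{\mu_y}(f)+\frac1N<\int\psi\,d\mu_y\right\}>\frac1N.$$
Take $\delta$ and $L_0$ from Proposition~\ref{Pro:rare}, and a finite Borel partition $\cA$ of diameter less than $\delta$. By \eqref{e.SMB} and Birkhoff's theorem, $\eta$-almost every point of the above set belongs, for all large $L$, to
$$Y_L=\left\{y:\ e^{-S_L\psi(y)}<e^{-L/N}\mu\big(\cA^L(y)\big)\right\}.$$
So we can fix $L\ge L_0$ with $\eta(Y_L)>1/N$.

For each atom $R$ of $\cA^L$ that meets $Y_L$, choose $z_R\in Q$ so close to a point of $R\cap Y_L$ that
$$R\subset B_L(z_R,\delta)\qquad\text{and}\qquad e^{-S_L\psi(z_R)}<e^{-L/N}\mu(R).$$
Since the atoms are disjoint, the set $Z$ of these points satisfies \eqref{e.cheap}. The set $B_L(Z,\delta)$ is open and contains $Y_L$, so
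$$\overline d(T(x))=\limsup_{n\to\infty}\eta_n\big(B_L(Z,\delta)\big)\ge\eta\big(B_L(Z,\delta)\big)>\frac1N.$$
This contradicts the choice of $x$.
\end{proof}

\section*{Appendix}

We carry out the routine reduction of Theorem~\ref{Thm:A} to Theorem~\ref{Thm:reduced}.

\begin{proof}[Proof of Theorem~\ref{Thm:A}]
A change of Riemannian metric alters $\log m(Df^p|_F)$ by an amount bounded independently of $p$, and alters $\log\Jac(Df|_F)$ by a coboundary. It affects neither the domination, nor the exponents, nor the null sets. So the statement does not depend on the metric, and we may use the one induced by a smooth embedding $M\subset\RR^q$.

For all large $p$, the iterate $g=f^p$ satisfies \eqref{e.dom}, and $\Lambda$ is an attractor of $g$ with the same $U$. Apply Theorem~\ref{Thm:reduced} to $g$ with threshold $pb$, for all such $p$ and all rational $b>0$. Discard the exceptional null sets, together with their preimages under the iterates of $f$.

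Let $x$ be a remaining point with $\chi^F_{\min}(x)>a$. Choose a rational $b\in(a,\chi^F_{\min}(x))$ and a large $p$ such that
$$\limsup_{n\to\infty}\frac1n\sum_{i<n}\log m\left(Dg|_{F(f^ix)}\right)>pb.$$
Sorting the indices $i$ modulo $p$, we find $0\le r<p$ with $\overline m_F(f^rx,g)>pb$. Hence $f^rx$ has an empirical measure $\hat\mu$ for $g$, a positive proportion of whose ergodic components $\hat\nu$ satisfy
$$\int\log m(Dg|_F)\,d\hat\nu\ge pb\qquad\text{and}\qquad h_{\hat\nu}(g)\ge\int\log\Jac(Dg|_F)\,d\hat\nu.$$

The measure $\mu=\frac1p\sum_{i<p}f^i_*\hat\mu$ belongs to $pw(x)$. The map $\hat\nu\mapsto\nu=\frac1p\sum_{i<p}f^i_*\hat\nu$ sends $g$-ergodic measures to $f$-ergodic measures, so it sends the ergodic decomposition of $\hat\mu$ to that of $\mu$. For $\hat\nu$ as above,
$$p\,h_\nu(f)=h_{\hat\nu}(g)\ge\int\log\Jac(Dg|_F)\,d\hat\nu=p\int\log\Jac(Df|_F)\,d\nu.$$
Finally, the co-norm is supermultiplicative, so for $\hat\nu$-almost every $y$,
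$$\lambda_k(\nu)=\lim_{n\to\infty}\frac1{pn}\log m\left(Dg^n|_{F(y)}\right)\ge\frac1p\int\log m(Dg|_F)\,d\hat\nu\ge b>a.$$
Thus $\nu$ satisfies \eqref{e.goal}. This proves the second assertion of Theorem~\ref{Thm:A}, and hence the first.
\end{proof}

\end{document}
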